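\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\newcommand{\A}{\mathbf{A}}
\newcommand{\sSets}{\mathbf{sSets}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{propositiona}[theorema]{Proposition}

\begin{document}

\title{Straightening left fibrations, one skeleton at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof that Lurie's straightening functor, over any simplicial set, and the homotopy colimit functor of Heuts and Moerdijk, for any fibrant simplicial category, are left Quillen equivalences. Both results follow from the fact that the values of the straightening of a left fibration are weakly equivalent to its fibres. We prove this fact by induction on the skeleta of the base, using pushout-products of simplicial sets. The argument uses neither the equivalence between quasi-categories and simplicial categories, nor necklaces, nor the invariance of the covariant model structure.
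\end{abstract}

\maketitle

\section{Introduction and main results}

Let $w^*$ denote the homotopy-coherent nerve, from simplicial categories to simplicial sets, and $w_!$ its left adjoint. We follow the notation of Heuts and Moerdijk \cite{HM2}; in \cite{HTT} these functors are called $N$ and $\mathfrak{C}$. A \emph{diagram} on a small simplicial category $\A$ is a simplicial functor $\A \to \sSets$. The category $\sSets^{\A}$ of diagrams will always carry the projective model structure, and a slice category $\sSets/X$ the covariant one.

Two constructions relate these model categories. For a map $Y \to X$, let $Y^\triangleleft = \{-\infty\} \star Y$ be the left cone and put $C(Y) = X \amalg_Y Y^\triangleleft$. Lurie's \emph{straightening} functor is
\[
r_!: \sSets/X \longrightarrow \sSets^{w_!X}, \qquad r_!(Y)(x) = w_!C(Y)(-\infty,x).
\]
In the other direction, the slices $h(a) = a/w^*\A$ form a simplicial functor $h: \A^{\mathrm{op}} \to \sSets/w^*\A$, which we describe in Section \ref{sec:pairs}. The \emph{homotopy colimit} functor of \cite{HM2} is its simplicial left Kan extension
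\[
h_!: \sSets^{\A} \longrightarrow \sSets/w^*\A, \qquad h_!F = h \otimes_{\A} F.
\]

\begin{propositiona}\label{prop:pairs}
The functors $r_!$ and $h_!$ have right adjoints $r^*$ and $h^*$, and both adjunctions are Quillen pairs.
\end{propositiona}

Our purpose is to give a simpler proof of the main theorem of \cite{HM2}, whose first half is Lurie's straightening theorem \cite[Theorem 2.2.1.2]{HTT}.

\begin{theorema}\label{thm:main}
For every simplicial set $X$, the pair $(r_!,r^*)$ is a Quillen equivalence. For every fibrant simplicial category $\A$, so is the pair $(h_!,h^*)$.
\end{theorema}

Write $(q_!,q^*)$ for the pair $(r_!,r^*)$ in the case $X = \Delta^0$. The functor $q_!$ is easily seen to be weakly equivalent to the identity (Lemma \ref{lem:point}). If $Y_x$ is the fibre of $Y \to X$ over a vertex $x$, the inclusion of cones gives a map
\[
\theta_x: q_!(Y_x) \longrightarrow r_!(Y)(x).
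\]
Both halves of the theorem follow quickly from the next statement.

\begin{propositiona}\label{prop:fibres}
If $Y \to X$ is a left fibration over any simplicial set, then $\theta_x$ is a trivial cofibration of simplicial sets for every vertex $x$.
\end{propositiona}

This is a known consequence of the straightening theorem. Our contribution is a direct proof, along the following lines. Attaching a simplex to $X$ adds a cube of new morphisms to $w_!X$, and changes the straightening in two steps. First one adds the part of $Y$ lying over the new simplex. A calculation over $\Delta^n$ shows that this does not change the homotopy type of any value. It also prescribes how the new morphisms act on the fibre over the first vertex of the simplex. Second, one lets the new morphisms act freely on the rest of the value at that vertex. By induction the fibre already has the homotopy type of the whole value, so this step is a weak equivalence as well.

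Let us compare this with earlier proofs. Lurie also argues by induction on the base, but he carries the whole equivalence through the induction and so has to glue homotopy theories. Heuts and Moerdijk construct natural transformations for both composites of $r_!$ and $h_!$. They rely on the Quillen equivalence $(w_!,w^*)$ and on the invariance of the covariant model structure under categorical equivalences. Campbell's proof \cite{Campbell} also starts from the Quillen equivalence $(w_!,w^*)$. Stevenson \cite{Stevenson} avoids it, by using localizations of simplicial categories and quasi-categories to reduce to nerves of categories. The short proof of Hebestreit, Heuts and Ruit \cite{HHR} covers cartesian fibrations, which we do not treat. It shows that derived unstraightening preserves homotopy colimits, using base change theorems, and so reduces to the comparison of mapping spaces that Dugger and Spivak \cite{DS1,DS2} prove with necklaces. A further step then passes from quasi-categories to general bases. Cisinski \cite{Cisinski} and Sattler and W\"arn \cite{SW} formulate straightening differently, in terms of universal fibrations.

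The proof below needs none of these ingredients. Apart from general model category theory, it uses the description of $w_!$ on boundaries and inner horns (Section \ref{sec:cubes}) and the basic properties of the two model structures (Section \ref{sec:review}). The comparison between $w_!w^*\A$ and $\A$, which is an input in \cite{HM2}, is obtained along the way.

Several ideas are borrowed. The iteration in Lemma \ref{lem:completion} is a free construction of the kind studied by Kelly \cite{Kelly}. It is closely related to the recursive form of the James construction \cite{James,Brunerie} and to W\"arn's zigzag construction \cite{Warn}. The case $Y = X$ of Proposition \ref{prop:fibres} is an analogue of the acyclicity of the path space model in Adams's cobar construction \cite{Adams}. Proposition \ref{prop:pairs} and Lemma \ref{lem:point} are standard \cite{HTT,HM2}, and we include their usual proofs. In the last section, the comparison of $r_!h_!$ with restriction along the counit is taken from \cite{HM2}, and the idea of analysing the counit by straightening a slice from \cite[Section 2.2.4]{HTT}.

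\section{Cubes and cell attachments}
\label{sec:cubes}

The simplicial category $w_!\Delta^n$ has objects $0,\ldots,n$. For $i \leq j$, the simplicial set $w_!\Delta^n(i,j)$ is the nerve of the poset of subsets $S \subseteq \{i,\ldots,j\}$ containing $i$ and $j$, and for $i>j$ it is empty. Composition is union, and a map of simplices acts by taking images. As in \cite{HM2}, we order subsets by \emph{reverse} inclusion. The convention of \cite{HTT} is obtained by replacing every mapping object by its opposite. For a map $f: X' \to X$ and a diagram $F$ on $w_!X$, we abbreviate $(w_!f)^*F$ to $f^*F$.

Let $n \geq 1$ and write $K$ for the cube $w_!\Delta^n(0,n) = (\Delta^1)^{n-1}$. We use the following standard calculation (see the proofs of Proposition 1.1.5.10 and Theorem 2.2.5.1 in \cite{HTT}).
\begin{itemize}
\item[(W)] The categories $w_!\partial\Delta^n$ and $w_!\Lambda^n_k$, for $0<k<n$, agree with $w_!\Delta^n$ except in the mapping object from $0$ to $n$. There, the first has the boundary $\partial K$, and the second has the union of all facets of $K$ but one, which is weakly contractible.
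\end{itemize}
Here the facet `$k \notin S$' comes from the $k$th face of $\Delta^n$, and the facet `$k \in S$' consists of the composites through $k$. For $n=1$ the boundary $\partial K$ is empty.

Suppose $X$ is obtained from $X'$ by attaching a set of $n$-simplices along their boundaries. Write $a_\sigma$ and $b_\sigma$ for the first and last vertex of such a simplex $\sigma$. The functor $w_!$ preserves pushouts. So by (W), a diagram on $w_!X$ is a diagram $F$ on $w_!X'$ together with maps
\[
K \times F(a_\sigma) \longrightarrow F(b_\sigma)
\]
extending the given actions of $\partial K$. A map of diagrams on $w_!X$ is a map of diagrams on $w_!X'$ that commutes with these actions.

Define a \emph{partial diagram} to be a diagram $N$ on $w_!X'$ together with, for every $\sigma$, a simplicial subset $U_\sigma \subseteq N(a_\sigma)$ and a map
\[
\alpha_\sigma: K \times U_\sigma \longrightarrow N(b_\sigma)
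\]
that agrees with the given action on $\partial K \times U_\sigma$. If $F$ is a diagram on $w_!X$, call a map $f: N \to F|_{X'}$ \emph{admissible} if $f\alpha_\sigma(k,u) = k \cdot f(u)$ on $K \times U_\sigma$ for all $\sigma$. A \emph{completion} of $N$ is a diagram $\overline{N}$ on $w_!X$ with a universal admissible map $N \to \overline{N}|_{X'}$.

\begin{lemma}\label{lem:completion}
Every partial diagram $N$ has a completion. For each vertex $x$, the map $N(x) \to \overline{N}(x)$ is
\begin{itemize}
\item[(a)] injective;
\item[(b)] bijective, if $w_!X'(b_\sigma,x)$ is empty for all $\sigma$;
\item[(c)] a trivial cofibration, if all the inclusions $U_\sigma \subseteq N(a_\sigma)$ are.
\end{itemize}
\end{lemma}

\begin{proof}
Form the following pushout of diagrams on $w_!X'$, in which the top map is given by the $\alpha_\sigma$ and the actions of $\partial K$:
\[
\xymatrix{
\coprod_\sigma w_!X'(b_\sigma,-) \times \bigl(K \times U_\sigma \cup \partial K \times N(a_\sigma)\bigr) \ar[r]\ar[d] & N \ar[d] \\
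\coprod_\sigma w_!X'(b_\sigma,-) \times K \times N(a_\sigma) \ar[r] & N^+.
}
\]
The map $N \to N^+$ is injective. Make $N^+$ into a partial diagram by taking $U_\sigma^+ = N(a_\sigma)$, with $\alpha_\sigma^+$ given by the bottom map. An admissible map $f: N \to F|_{X'}$ extends uniquely to an admissible map on $N^+$. Indeed, the extension is forced to be $(k,v) \mapsto k \cdot f(v)$ on $K \times N(a_\sigma)$, and this formula agrees with $f$ on the top left corner. Conversely, admissible maps on $N^+$ restrict to admissible maps on $N$.

Let $\overline{N}$ be the colimit of $N \to N^+ \to N^{++} \to \cdots$. The actions of $K$ are everywhere defined on $\overline{N}$, so it is a diagram on $w_!X$, and it has the required universal property. Statements (a) and (b) are visible from the square. Under the hypothesis of (c), the pushout-product axiom makes the left vertical map, and hence $N \to N^+$, an objectwise trivial cofibration. In particular, $U_\sigma^+ \subseteq N^+(a_\sigma)$ is a trivial cofibration. The hypothesis therefore passes to every stage, and (c) follows.
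\end{proof}

\begin{corollary}\label{cor:injective}
For $Z' \subseteq Z$ and vertices $c,x$ of $Z'$, the map $w_!Z'(c,x) \to w_!Z(c,x)$ is injective. It is bijective if $w_!Z(b,x)$ is empty whenever $b$ is the last vertex of a simplex of $Z$ not in $Z'$.
\end{corollary}

\begin{proof}
Build $Z$ from $Z'$ one dimension at a time; mapping objects commute with the resulting sequential colimit. New vertices only add isolated objects. For each later stage $X' \subseteq X$, apply (a) and (b) to $N = w_!X'(c,-)$ with all $U_\sigma$ empty. Its completion is $w_!X(c,-)$ by the Yoneda lemma.
\end{proof}

\section{Review of the two model structures}
\label{sec:review}

In the projective model structure on $\sSets^{\A}$, weak equivalences and fibrations are defined objectwise \cite[Proposition A.3.3.2]{HTT}. The cofibrations are generated by the maps $\A(a,-) \times (\partial\Delta^n \to \Delta^n)$. They are injective, so evaluation at an object is a left Quillen functor. Left Kan extension along a simplicial functor is left Quillen too, since restriction preserves fibrations and weak equivalences.

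The covariant model structure on $\sSets/X$ is simplicial, with tensor $Y \times M$. Its cofibrations are the monomorphisms and its fibrant objects are the left fibrations. A map between fibrant objects is a fibration if and only if it is a left fibration. It is a weak equivalence if and only if it is a weak homotopy equivalence on all fibres. Left anodyne maps are trivial cofibrations, and they are stable under pushout-products with monomorphisms. For $X = \Delta^0$ one recovers the Kan--Quillen model structure. These facts are due to Joyal \cite{Joyal} and are independent of straightening; see also \cite[Section 4.1]{Cisinski}, and Corollary 2.1.2.7 and Proposition 2.1.4.8 of \cite{HTT}.

We note two consequences. First, a left adjoint on $\sSets/X$ is left Quillen if it sends boundary inclusions to cofibrations and the horn inclusions $\Lambda^n_k \to \Delta^n$ with $k<n$ to trivial cofibrations. Indeed, it then preserves cofibrations and its right adjoint preserves fibrations between fibrant objects, which suffices by \cite[Proposition 7.15]{JT}. The forgetful functor $\sSets/X \to \sSets$ is an example.

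Second, suppose $Y \times \Delta^1 \to Y$ is a homotopy from the constant map at a vertex $y$ to the identity, stationary on $y$. It exhibits $\{y\} \to Y$ as a retract of
\[
Y \times \{0\} \cup \{y\} \times \Delta^1 \longrightarrow Y \times \Delta^1,
\]
so $\{y\} \to Y$ is left anodyne. This applies to $\{0\} \to \Delta^n$. As in \cite[Section 2]{HM1}, it also applies to $\{\id_a\} \to a/X$. Here an $n$-simplex of $a/X$ is a map $\xi: (\Delta^n)^\triangleleft \to X$ sending $-\infty$ to $a$. The homotopy sends $(\xi, t: [n] \to [1])$ to the composite of $\xi$ with the map that collapses $t^{-1}(0)$ to $-\infty$ and fixes the other vertices.

\begin{lemma}\label{lem:generators}
Consider a natural transformation between two left Quillen functors with values in $\sSets$.
\begin{itemize}
\item[(a)] If their domain is $\sSets/X$ and it is a weak equivalence on all vertices $\Delta^0 \to X$, then it is a weak equivalence on all objects.
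\item[(b)] If their domain is $\sSets^{\A}$ and it is a weak equivalence on all representables $\A(a,-)$, then it is a weak equivalence on all cofibrant objects.
\end{itemize}
\end{lemma}

\begin{proof}
The class of cofibrant objects on which it is a weak equivalence is closed under coproducts, retracts, pushouts along cofibrations and colimits of chains of cofibrations. In (a) this class contains the simplices, because $\{0\} \to \Delta^n$ is left anodyne. By induction on skeleta it contains everything. In (b) it contains all $\A(a,-) \times M$, by (a) for $X = \Delta^0$. Hence it contains all cell complexes and their retracts.
\end{proof}

\section{The Quillen pairs}
\label{sec:pairs}

Write $D^n$ for the diagram $w_!(\Delta^n)^\triangleleft(-\infty,-)$ on $w_!\Delta^n$. Omitting $-\infty$ from the notation, $D^n(j)$ is the nerve of the poset of subsets $S \subseteq [n]$ with maximum $j$.

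For $Y \to X$, the category $w_!C(Y)$ is built from $w_!X$ and one new object $-\infty$ by attaching cells of morphisms from $-\infty$ to the old objects. So it contains $w_!X$ as a full subcategory, and $-\infty$ receives only its identity. A map $r_!Y \to F$ is therefore the same as an extension of $F$ to $w_!C(Y)$ with value $\Delta^0$ at $-\infty$. Since $w_!$ preserves colimits, such an extension can be specified simplex by simplex of $Y$. Thus $r_!$ has a right adjoint, given by
\begin{equation}\label{eq:rstar}
(r^*F)_n = \{ (\sigma,\varphi) \mid \sigma: \Delta^n \to X, \ \varphi: D^n \to \sigma^*F \}.
\end{equation}
This formula shows that $r^*$ commutes with pullback along any map $f: X' \to X$. In particular, $(r^*F)_x = q^*(F(x))$. Passing to left adjoints gives the base change formula
\begin{equation}\label{eq:basechange}
r_!f_! \cong (w_!f)_!r_!,
\end{equation}
where $f_!$ is composition with $f$. For example, a simplicial set $M$ lying entirely over a vertex $x$ straightens to $w_!X(x,-) \times q_!M$, and the vertex itself to $w_!X(x,-)$.

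Taking the minimum of a subset defines a map from $D^n$ to the constant diagram $\Delta^n$, naturally in $[n]$. For a simplicial set $M$ we obtain a map
\begin{equation}\label{eq:strength}
r^*F \times M \longrightarrow r^*(F \times M), \qquad \bigl((\sigma,\varphi),m\bigr) \longmapsto \bigl(\sigma,(\varphi, m \circ \min)\bigr).
\end{equation}
These maps are natural, unital and associative, so they make $r^*$ a simplicial functor.

Now let $\varepsilon: w_!w^*\A \to \A$ be the counit, and consider the simplicial functor
\[
u = r^*\varepsilon^*: \sSets^{\A} \longrightarrow \sSets/w^*\A.
\]
By \eqref{eq:rstar}, an $n$-simplex of $u(\A(a,-))$ is a functor $\xi: w_!(\Delta^n)^\triangleleft \to \A$ sending $-\infty$ to $a$. In other words,
\[
h(a) := u(\A(a,-)) = a/w^*\A,
\]
and this defines $h$ as a simplicial functor. Explicitly, an $n$-simplex $f$ of $\A(b,a)$ acts on $\xi$ by replacing its components $D^n(j) \to \A(a,\xi(j))$ with $S \mapsto \xi(S) \circ f(\min S)$. This is the action defined in \cite[Section 4]{HM2}.

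\begin{proof}[Proof of Proposition \ref{prop:pairs}]
The right adjoint of $h_!$ is $h^*(Y)(a) = \Map_{w^*\A}(h(a),Y)$. It preserves fibrations and trivial fibrations, because each $h(a)$ is a cofibrant object of a simplicial model category.

For $r_!$, consider an inclusion $L \to \Delta^n$ over $X$, where $L$ is $\partial\Delta^n$ or $\Lambda^n_k$ with $k<n$. By \eqref{eq:basechange} we may take $X = \Delta^n$. Then $C(L) \subseteq C(\Delta^n) = \Delta^{n+1}$ is the boundary or the inner horn $\Lambda^{n+1}_{k+1}$, respectively. By (W), the map $r_!L \to r_!\Delta^n$ is an isomorphism except at $n$. There it is a cofibration $j$, which is trivial in the case of a horn. So the map is a pushout of $w_!\Delta^n(n,-) \times j$, and the criterion of Section \ref{sec:review} applies.
\end{proof}

\begin{lemma}\label{lem:point}
There is a natural weak equivalence $q_!M \to M$. Consequently, $(q_!,q^*)$ is a Quillen equivalence.
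\end{lemma}

\begin{proof}
Taking $X$ and $F$ to be points in \eqref{eq:strength} gives a natural map $M \to q^*M$. Its adjoint is an isomorphism for $M = \Delta^0$, so Lemma \ref{lem:generators}(a) applies.
\end{proof}

\section{Proof of Proposition \ref{prop:fibres}}

We first treat the last vertex of a simplex.

\begin{lemma}\label{lem:simplex}
For a left fibration $Y \to \Delta^n$, the map $\theta_n: q_!(Y_{\{n\}}) \to r_!(Y)(n)$ is a weak equivalence.
\end{lemma}

\begin{proof}
The projection $\Delta^n \to \Delta^0$ induces a map $r_!(Z)(n) \to q_!(Z)$, natural in $Z \in \sSets/\Delta^n$. On the vertex $i$ it is the map from the cube $w_!\Delta^n(i,n)$ to a point. By Lemma \ref{lem:generators}(a) it is always a weak equivalence. Its composite with $\theta_n$ is $q_!$ applied to $Y_{\{n\}} \to Y$, so it suffices to show that this inclusion is a weak homotopy equivalence. The map
\[
Y \times \{0\} \cup Y_{\{n\}} \times \Delta^1 \longrightarrow Y \times \Delta^1
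\]
is left anodyne. Hence the homotopy from the identity of $\Delta^n$ to the constant map at $n$ lifts to a deformation retraction of $Y$ onto $Y_{\{n\}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibres}]
The cone $C(Y)$ is the union of the cones of the restrictions of $Y$ to the skeleta of $X$. So $r_!(Y)(x)$ is the colimit of the corresponding sequence of values, and the maps in this sequence are injective by Corollary \ref{cor:injective}. We may therefore assume that $X$ has finite dimension $n$, and argue by induction on $n$. For $n = 0$ the map $\theta_x$ is an isomorphism.

Let $n \geq 1$ and let $X'$ be the $(n-1)$-skeleton of $X$. We use the notation of Section \ref{sec:cubes}, with $\sigma$ ranging over the nondegenerate $n$-simplices. Pull $Y$ back to $X'$, and along each $\sigma$ to $\Delta^n$ and $\partial\Delta^n$. Straightening over these three bases gives diagrams
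\[
R = r_!(X' \times_X Y), \qquad P_\sigma = r_!(\Delta^n \times_X Y), \qquad P'_\sigma = r_!(\partial\Delta^n \times_X Y),
\]
with comparison maps $P'_\sigma \to P_\sigma|_{\partial\Delta^n}$ and $P'_\sigma \to (\sigma|_{\partial\Delta^n})^*R$. We need two facts about them.
\begin{itemize}
\item[(1)] \emph{We have $P'_\sigma(i) = P_\sigma(i)$ for $i<n$, and $P_\sigma(0) = q_!(Y_{a_\sigma})$.} Indeed, the cone defining $P_\sigma$ maps to $(\Delta^n)^\triangleleft$, so in $w_!$ of this cone there is no morphism from a later vertex to an earlier one. Its simplices outside the cone defining $P'_\sigma$ have last vertex $n$. Its simplices outside the cone on the fibre over $0$ have last vertex greater than $0$. Now apply Corollary \ref{cor:injective}.
\item[(2)] \emph{The map $P'_\sigma(n) \to P_\sigma(n)$ is a trivial cofibration.} It is injective by Corollary \ref{cor:injective}. The maps from $q_!(Y_{b_\sigma})$ to its source and target are weak equivalences, by the inductive hypothesis for $\partial\Delta^n$ and by Lemma \ref{lem:simplex} respectively.
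\end{itemize}
Define a diagram $N$ on $w_!X'$ by the pushout
\[
\xymatrix{
\coprod_\sigma w_!X'(b_\sigma,-) \times P'_\sigma(n) \ar[r]\ar[d] & R \ar[d] \\
\coprod_\sigma w_!X'(b_\sigma,-) \times P_\sigma(n) \ar[r] & N.
}
\]
By (2), the map $R \to N$ is an objectwise trivial cofibration. Together with the inductive hypothesis for $X'$, this shows that
\begin{equation}\label{eq:first}
q_!(Y_x) \longrightarrow R(x) \longrightarrow N(x)
\end{equation}
is a trivial cofibration for every $x$. Using (1), make $N$ into a partial diagram by
\[
U_\sigma = P_\sigma(0) = q_!(Y_{a_\sigma}) \subseteq N(a_\sigma), \qquad
\alpha_\sigma: K \times P_\sigma(0) \longrightarrow P_\sigma(n) \longrightarrow N(b_\sigma).
\]
On $\partial K \times U_\sigma$ the map $\alpha_\sigma$ factors through $P'_\sigma(n)$. It agrees there with the given action, because $P'_\sigma \to (\sigma|_{\partial\Delta^n})^*R$ is a map of diagrams.

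We claim that $r_!Y$ is the completion of $N$. The simplicial set $Y$ is obtained from $X' \times_X Y$ by attaching each $\Delta^n \times_X Y$ along $\partial\Delta^n \times_X Y$. Since $r_!$ preserves colimits, \eqref{eq:basechange} shows that a map $r_!Y \to F$ consists of a map $f: R \to F|_{X'}$ and maps $P_\sigma \to \sigma^*F$ that agree with $f$ on $P'_\sigma$. By (1), such a map $P_\sigma \to \sigma^*F$ is determined by its last component $g_\sigma: P_\sigma(n) \to F(b_\sigma)$. By (W), the only conditions on this component are that it agree with $f$ on $P'_\sigma(n)$ and that
\[
g_\sigma(k \cdot v) = k \cdot f(v) \qquad \text{for } (k,v) \in K \times P_\sigma(0).
\]
The first condition says that $f$ and the $g_\sigma$ define a map $N \to F|_{X'}$. The second says that this map is admissible. This proves the claim.

The inclusions $U_\sigma \subseteq N(a_\sigma)$ are instances of \eqref{eq:first}, so Lemma \ref{lem:completion}(c) shows that $N(x) \to r_!(Y)(x)$ is a trivial cofibration. Its composite with \eqref{eq:first} is $\theta_x$.
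\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $F$ be a fibrant diagram on $w_!X$, and let $f: Y \to r^*F$ be a map over $X$ with adjoint $g: r_!Y \to F$. We must show that $f$ is a weak equivalence if and only if $g$ is. Factor $f$ as a trivial cofibration followed by a fibration. Since $r_!$ preserves trivial cofibrations, we may assume that $Y \to X$ is a left fibration. Then $f$ is a weak equivalence precisely if all the maps
\[
f_x: Y_x \longrightarrow (r^*F)_x = q^*(F(x))
\]
are. By Lemma \ref{lem:point}, this holds precisely if their adjoints
\[
q_!(Y_x) \xrightarrow{\ \theta_x\ } r_!(Y)(x) \xrightarrow{\ g_x\ } F(x)
\]
are weak equivalences. By Proposition \ref{prop:fibres}, this in turn holds precisely if $g$ is a weak equivalence. Hence $(r_!,r^*)$ is a Quillen equivalence.

Now let $\A$ be fibrant and take $X = w^*\A$. The simplicial functor $u = r^*\varepsilon^*$ gives maps
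\[
F(a) = \Map(\A(a,-),F) \longrightarrow \Map_X(h(a),uF),
\]
which form a natural map $F \to h^*r^*\varepsilon^*F$. Let
\[
\nu: r_!h_!F \longrightarrow \varepsilon^*F
\]
be its adjoint. For $F = \A(a,-)$, the map $\nu$ is adjoint to the identity of $h(a) = r^*\varepsilon^*F$. Since $\varepsilon^*F$ is then fibrant, $\nu$ is a weak equivalence by the first half of the theorem. Applying Lemma \ref{lem:generators}(b) at each object, we find that $\nu$ is a weak equivalence for every cofibrant $F$. Thus
\[
\mathbf{L}r_! \circ \mathbf{L}h_! \cong \mathbf{R}\varepsilon^*,
\]
and it remains to show that $\mathbf{R}\varepsilon^*$ is an equivalence.

Straightening the left anodyne map $\{\id_a\} \to a/X$ gives the first of two weak equivalences
\[
w_!X(a,-) \longrightarrow r_!(a/X) \xrightarrow{\ \nu\ } \varepsilon^*\A(a,-).
\]
The composite sends $\id_a$ to $\id_a$, so by the Yoneda lemma it is the map induced by $\varepsilon$. In other words, the unit $G \to \varepsilon^*\varepsilon_!G$ is a weak equivalence for representable diagrams $G$. By Lemma \ref{lem:generators}(b), again applied objectwise, it is one for all cofibrant $G$. Since $\varepsilon$ is bijective on objects, $\varepsilon^*$ preserves and reflects weak equivalences. So $(\varepsilon_!,\varepsilon^*)$ is a Quillen equivalence, and therefore so is $(h_!,h^*)$. \qed

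\end{document}
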